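\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{\hfill $\Box$ \vspace{2ex}}

\begin{document}

\begin{center}
{\bf A Random Walk Approach to Conjugacy Classes in the Finite Symplectic and Orthogonal Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman described the Jordan form at the eigenvalue $1$ of a random symplectic or orthogonal matrix over a finite field of odd characteristic by means of two alternating Markov chains. We give a short proof of his theorem. The rows of the two transition matrices turn out to be the laws of the position of a single nearest neighbor walk and of the edge which it crosses next. No $q$-series identity is used and no recurrence has to be solved.
\end{abstract}

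\begin{center}
Key words: Conjugacy class, classical group, random partition, Markov chain, random walk.
\end{center}

\section{Introduction}

The conjugacy class of a random matrix over a finite field is recorded by a family of random partitions, one for each irreducible polynomial. For the general linear groups, Fulman \cite{F2} discovered that in the large rank limit the column lengths of each partition form a Markov chain. Evans \cite{Ev} met the same chain in the elementary divisors of matrices over a local field. For the symplectic and orthogonal groups in odd characteristic the polynomials $z \pm 1$ lead to new measures on partitions, $M_{Sp,u}$ and $M_{O,u}$. The main theorem of \cite{F3} says that their columns are generated by two chains $K_1$ and $K_2$ used in turn, from explicit initial laws which extend formulas of Rudvalis and Shinoda \cite{RS}.

The proof in \cite{F3} computes the joint law of the first $i$ columns, in four cases, in terms of the unknown laws of the number of parts. Taking ratios gives coupled recurrences for these laws. One must then check that the proposed formulas solve the recurrences, a calculation left to the reader, and normalize them by an identity of Cauchy. A sampling scheme of the same kind for orthogonal groups in even characteristic appears in \cite{FST}. For a related measure coming from Jacobians of graphs, \cite{F5} gives two proofs. One uses a Hall--Littlewood summation and the $q$-binomial theorem, and the other uses a recurrence and an identity of Euler.

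This note replaces those steps by one observation. Let a walk on $\{0,1,2,\dots\}$ start at $0$ and step up from $j$ with probability $1/q^j$ for $j$ even and $u^2/q^j$ for $j$ odd, stepping down otherwise. Then $K_1(a,\cdot)$ is the law of its position at time $a$, and $K_2(a,\cdot)$ is the law of the next edge crossed. This takes a few lines to check. It shows that both matrices are stochastic, and letting $a \to \infty$ gives the initial laws. The theorem then follows by cancelling a telescoping product.

At $u=1$ the walk is well known. It is the corank of a growing random alternating matrix, and it is the Lagrangian operator of Klagsbrun, Mazur and Rubin \cite{KMR}. In that case Lemma \ref{walk} below amounts to a classical relation between the rank counts of symmetric and alternating matrices (see \cite{Mac}, \cite{Eg}). The idea of obtaining the first column from an infinite zeroth column is in \cite{F3}. What we add is the deformation of the walk by $u$ and its use to prove the theorem for both families of groups at once.

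Section \ref{measures} defines the two measures and writes each as a product over adjacent columns. Section \ref{Markov} introduces the walk and proves Theorems 3, 4 and 5 of \cite{F3}, including the fact that both measures have total mass one. The proof uses only the definition of the measures and the orders of the groups.

\section{Conjugacy Classes and Their Measures} \label{measures}

Fix an odd prime power $q$ and $0<u\le 1$. For a partition $\lambda$, let $\lambda_i'$ be the length of column $i$, so that $m_i=\lambda_i'-\lambda_{i+1}'$ is the number of parts of size $i$. Put
\[ Z=\prod_{r\ge1}(1-u^2/q^{2r-1}), \qquad E_m=\prod_{l=1}^{\lfloor m/2\rfloor}(1-1/q^{2l}). \]
The standard group orders are
\begin{align*}
|Sp(2n,q)| &= \tfrac12 |O^{\pm}(2n+1,q)| = q^{n^2}\prod_{l=1}^n (q^{2l}-1),\\
|O^{\pm}(2n,q)| &= 2q^{n^2-n}(q^n\mp1)\prod_{l=1}^{n-1}(q^{2l}-1).
\end{align*}
Since $\frac{1}{q^n-1}+\frac{1}{q^n+1}=\frac{2q^n}{q^{2n}-1}$, they give
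\begin{equation} \label{orders}
\frac{1}{|Sp(m,q)|}=\frac{q^{-\binom{m+1}{2}}}{E_m} \quad (m \text{ even}), \qquad
\sum_{\pm}\frac{1}{|O^{\pm}(m,q)|}=\frac{q^{-\binom m2}}{E_m}.
\end{equation}
For $m=0$ there is no sign, and the sum has the single term $1$.

Both measures will be expressed through the weights
\[ w_1(a,b)=\frac{u^a q^{-\binom{a+1}{2}}}{E_{a-b}} \quad (a-b \text{ even}), \qquad
w_2(a,b)=\frac{u^a q^{-\binom a2}}{E_{a-b}}, \]
where $0\le b\le a$. In all other cases the weights are zero.

\subsection{Symplectic groups}

In Wall's classification \cite{W}, a unipotent class is a partition whose odd parts have even multiplicity, with a sign attached to each even part size that occurs. The centralizer has order
\begin{equation} \label{cent}
c(\lambda,\text{signs})=\prod_{i\ge1} q^{((\lambda_i')^2-m_i^2)/2}A_i ,
\end{equation}
where $A_i=|Sp(m_i,q)|$ for $i$ odd and $A_i=q^{m_i/2}|O^{\pm}(m_i,q)|$ for $i$ even. The measure of \cite{F3} is defined by
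\[ M_{Sp,u}(\lambda)=Z\sum_{\text{signs}}\frac{u^{|\lambda|}}{c(\lambda,\text{signs})} \]
on such partitions, and is zero on the others.

By (\ref{orders}), the factor $q^{m_i^2/2}/A_i$, summed over its sign if it has one, equals $q^{-m_i/2}/E_{m_i}$ for $i$ odd and $1/E_{m_i}$ for $i$ even. Also $\sum_{i \text{ odd}}m_i=\lambda_1'-\lambda_2'+\lambda_3'-\cdots$. Hence for every partition $\lambda$,
\begin{equation} \label{MSp}
M_{Sp,u}(\lambda)=Z\, w_1(\lambda_1',\lambda_2')\,w_2(\lambda_2',\lambda_3')\,w_1(\lambda_3',\lambda_4')\cdots .
\end{equation}

\subsection{Orthogonal groups}

Here the even parts have even multiplicity and the odd part sizes carry the signs. Formula (\ref{cent}) holds with $A_i=|O^{\pm}(m_i,q)|$ for $i$ odd and $A_i=q^{-m_i/2}|Sp(m_i,q)|$ for $i$ even. The measure $M_{O,u}$ is defined as above, with $Z/(1+u)$ in place of $Z$.

The factors $q^{m_i^2/2}/A_i$ now contribute $q^{m_i/2}/E_{m_i}$ for $i$ odd and $1/E_{m_i}$ for $i$ even. So the two weights change places:\footnote{We work from the definition in \cite{F3} by signed partitions. The last product in the expanded formula for $M_{O,u}$ there is misprinted. Formulas (\ref{MSp}) and (\ref{MO}) agree with those in \cite{F4}.}
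\begin{equation} \label{MO}
M_{O,u}(\lambda)=\frac{Z}{1+u}\, w_2(\lambda_1',\lambda_2')\,w_1(\lambda_2',\lambda_3')\,w_2(\lambda_3',\lambda_4')\cdots .
\end{equation}

\section{Random Walk Description} \label{Markov}

Write $\bar a\in\{0,1\}$ for the parity of $a$, and set
\[ x_j=u^{2\bar j}/q^{j}, \qquad D_a=(1-x_1)(1-x_2)\cdots(1-x_a). \]
Thus $x_0=1$ and $0<x_j<1$ for $j \ge 1$. Define
\[ P'_{Sp}(a)=\frac{u^{a+\bar a}\,q^{-\binom{a+1}{2}}}{D_a}, \qquad P'_{O}(a)=\frac{u^{a}\,q^{-\binom a2}}{D_a}. \]
The initial laws and transition matrices of \cite{F3} are\footnote{To match the expressions printed in \cite{F3}, put $k=\lfloor (a-b)/2\rfloor$ and use $(q^{2k}-1)\cdots(q^2-1)=q^{k(k+1)}E_{a-b}$. For $a-b=2k$ one has $\frac{a^2-b^2+2(a+1)b}{4}+k(k+1)=\binom{a+1}{2}$ and $\frac{a^2+b}{2}-a+k=\binom a2$. For $a-b=2k+1$ one has $\frac{(a-b)^2-1}{4}=k(k+1)$.}
\[ P_{Sp,u}=Z\,P'_{Sp}, \qquad P_{O,u}=\frac{Z}{1+u}\,P'_O, \]
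\begin{equation} \label{K}
K_1(a,b)=w_1(a,b)\frac{P'_O(b)}{P'_{Sp}(a)}, \qquad K_2(a,b)=w_2(a,b)\frac{P'_{Sp}(b)}{P'_O(a)} .
\end{equation}
For now these are only formulas; nothing is assumed about their sums.

Let $W_0=0,W_1,W_2,\dots$ be the walk which moves from $j$ to $j+1$ with probability $x_j$ and to $j-1$ with probability $1-x_j$. Its reversing measure $\pi$ is given by $\pi(0)=1$ and
\begin{equation} \label{balance}
x_b\,\pi(b)=(1-x_{b+1})\,\pi(b+1).
\end{equation}
Explicitly, $\pi(b)=x_0\cdots x_{b-1}/D_b=u^{b-\bar b}q^{-\binom b2}/D_b$. Therefore
\[ P'_{Sp}(b)=x_b\,\pi(b), \qquad P'_O(b)=u^{\bar b}\,\pi(b), \]
and for $0\le b\le a$ formula (\ref{K}) becomes
\begin{equation} \label{K2}
K_1(a,b)=\frac{D_a}{E_{a-b}}\,\pi(b) \quad (a-b \text{ even}), \qquad K_2(a,b)=\frac{D_a}{E_{a-b}}\,x_b\,\pi(b).
\end{equation}

\begin{lemma} \label{walk}
For all $a,b\ge0$, $K_1(a,b)$ is the probability that $W_a=b$, and $K_2(a,b)$ is the probability that $\{W_a,W_{a+1}\}=\{b,b+1\}$. In particular $K_1$ and $K_2$ are stochastic matrices.
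\end{lemma}

\begin{proof}
Note that $W_a\le a$ and that $W_a$ has the parity of $a$. The claim about $K_1$ holds for $a=0$. Assume it for some $a$.

The next step can cross the edge $\{b,b+1\}$ only if $b\le a$. If $a-b$ is even, it must do so from $b$, which has probability $x_bK_1(a,b)=K_2(a,b)$. If $a-b$ is odd, it must do so from $b+1$. This has probability $(1-x_{b+1})K_1(a,b+1)$, which is $K_2(a,b)$ by (\ref{balance}), since $E_{a-b-1}=E_{a-b}$.

Now let $b\le a+1$ have the parity of $a+1$. Then $W_{a+1}=b$ exactly when the edge just crossed is $\{b-1,b\}$ or $\{b,b+1\}$. By (\ref{balance}) and (\ref{K2}), the probability of this is
\[ K_2(a,b-1)+K_2(a,b)=\frac{D_a\,\pi(b)}{E_{a+1-b}}\Big[(1-x_b)+x_b\big(1-q^{\,b-a-1}\big)\Big]. \]
(For $b=0$ the first term on each side is zero, and for $b=a+1$ the second is.) As $b$ and $a+1$ have the same parity, $x_bq^{\,b-a-1}=x_{a+1}$. So the bracket is $1-x_{a+1}$, and the probability is $K_1(a+1,b)$.
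\end{proof}

\begin{lemma} \label{limit}
$P_{Sp,u}$ and $P_{O,u}$ are probability distributions.
\end{lemma}

\begin{proof}
The factors of $D_a$ with even index multiply to $E_a$. Hence $D_a/E_{a-b}$ is at most $1$, and it tends to $Z$ as $a\to\infty$ with $b$ fixed. Also $\sum_b\pi(b)<\infty$ by (\ref{balance}) and the ratio test. So dominated convergence lets us send $a\to\infty$ in the row sums of (\ref{K2}), taking $a$ even and $a$ odd separately for $K_1$. This gives
\[ Z\sum_b x_b\,\pi(b)=1, \qquad Z\sum_{b\text{ even}}\pi(b)=Z\sum_{b\text{ odd}}\pi(b)=1. \]
The first sum is the mass of $P_{Sp,u}$. The other two show that $P_{O,u}$ has mass $\frac1{1+u}+\frac u{1+u}=1$.
\end{proof}

\begin{theorem}[Fulman] \label{main}
\begin{enumerate}
\item Draw $\lambda_1'$ from $P_{Sp,u}$. Given the first $i$ columns, draw $\lambda_{i+1}'$ from $K_1(\lambda_i',\cdot)$ for odd $i$ and from $K_2(\lambda_i',\cdot)$ for even $i$. Almost surely this produces a partition, and its law is $M_{Sp,u}$.
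\item If one starts from $P_{O,u}$ and uses $K_2$ for odd $i$ and $K_1$ for even $i$, the same holds with law $M_{O,u}$.
\end{enumerate}
In particular $M_{Sp,u}$ and $M_{O,u}$ are probability measures, under which the number of parts has law $P_{Sp,u}$ and $P_{O,u}$ respectively.
\end{theorem}

\begin{proof}
Both procedures are well defined by Lemmas \ref{walk} and \ref{limit}. The column lengths never increase, and $K_2(a,a)=x_1\cdots x_a\le x_1<1$ for $a\ge1$. So they almost surely reach $0$ and stay there.

The first procedure yields a given partition $\lambda$ with probability
\[ Z\,P'_{Sp}(\lambda_1')\cdot w_1(\lambda_1',\lambda_2')\frac{P'_O(\lambda_2')}{P'_{Sp}(\lambda_1')}\cdot w_2(\lambda_2',\lambda_3')\frac{P'_{Sp}(\lambda_3')}{P'_O(\lambda_2')}\cdots . \]
The factors $P'$ cancel in pairs, and $P'_{Sp}(0)=P'_O(0)=1$. What remains is (\ref{MSp}). In the second procedure the product begins with $\frac{Z}{1+u}P'_O(\lambda_1')$, and the same cancellation leaves (\ref{MO}). The last assertion follows because $\lambda_1'$ is the number of parts.
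\end{proof}

We end with some comments, none of which is needed for the proof.

\medskip
\noindent {\bf Remarks:}
\begin{enumerate}

\item The passage back to the groups is short. For $u<1$, choose an isometry class of nondegenerate symplectic (or orthogonal) spaces $V$ with probability proportional to $u^{\dim V}$, and then a uniform isometry $g$ of $V$. The isomorphism class of $(V,g)$ has probability proportional to $u^{\dim V}/|C(g)|$, where $C(g)$ is the centralizer. This weight factors when $V$ is split into the generalized $1$-eigenspace of $g$ and its orthogonal complement. By (\ref{cent}), the Jordan form of $g$ at $1$ has law proportional to $M_{Sp,u}$ (or $M_{O,u}$), and so equal to it by Theorem \ref{main}. For the other polynomials see \cite{F1}.

\item Steinberg's count of unipotent elements follows, as it does in \cite{F3}. Let $f_n$ be the proportion of unipotent elements in $Sp(2n,q)$. That $M_{Sp,u}$ has mass one says that $F(u)=\sum_n f_nu^{2n}$ equals $1/Z$. Thus $(1-u^2/q)F(u)=F(u/q)$, and comparing coefficients gives $f_n=q^{-n}/E_{2n}$. By (\ref{orders}) there are $q^{2n^2}$ unipotent elements.

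\item Lemma \ref{walk} lets one run the chains by tossing coins. From a column of length $a$, start a fresh walk and take $W_a$ for a $K_1$ step, or $\min(W_a,W_{a+1})$ for a $K_2$ step. It also accounts for the product form of the initial laws, which is the detailed balance equation (\ref{balance}). For instance $P_{Sp,u}$ is the law of the edge crossed by the walk in equilibrium.

\item For even $a$, the equation $\sum_bK_1(a,b)=1$ is a known terminating form of the identity of Cauchy quoted in \cite{F3}. Here it is a consequence of the walk. Section \ref{Markov} needs only $q>1$ and $0<u<\sqrt q$, so the theorem holds in that range for the measures defined by (\ref{MSp}) and (\ref{MO}).

\end{enumerate}

\end{document}
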